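# A Root-Counting Construction of the Quantum Octonion Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart and Pérez-Izquierdo deformed the split octonions by means of $U_q(\mathrm D_4)$ and proved that the resulting algebra obeys a $q$-Principle of Local Triality and a $q$-composition law. We give a short proof of this result. Up to normalization, every nonzero structure constant of the product and of the bilinear form is $(-q)^\ell$, where $\ell$ counts certain positive roots. Triality then reduces to one calculation for $U_q(sl_2)$, and the composition law comes from multiplying by two basis vectors. The related identities, the Yang–Baxter relations, the derivation algebra and simplicity follow quickly.

## Introduction

In this paper we derive the quantum octonion algebra $\mathbb O_q$ of Benkart and Pérez-Izquierdo [BP], together with its triality and composition laws, from a single formula.

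The split octonions have a multiplicative norm, and their product intertwines the three 8-dimensional representations of $so_8$. The main result of [BP] is that both facts survive quantization (Props. 3.7, 3.12, 4.12 and 4.14 there, in the numbering of the arXiv version). We prove it as Theorem 3.5, for the same product and form and under the same hypotheses.

The three representations together have a basis $\{x_\lambda\}$ indexed by 24 weights. We multiply these vectors by the rule

$$x_\lambda x_\mu=q^{-3/2}(-q)^{\ell(\lambda,\mu)}x_{\lambda+\mu},$$

where $\ell(\lambda,\mu)$ is the number of positive roots that are negative on $\lambda$ and positive on $\mu$. The case $\mu=-\lambda$ of the rule, rescaled, gives the bilinear form. Three short propositions in Section 2 then do all the work.

In [BP] the product and the form are found by direct computations, of which only the results are displayed. An identity is then proved by showing that its two sides are homomorphisms between suitably twisted modules, that the space of such homomorphisms is one-dimensional, and that the two sides agree on a test tensor. The R-matrix is used to place that tensor in the quantum symmetric square. Our proof of Theorem 3.5 solves no equations for structure constants, computes no spaces of homomorphisms, and uses no R-matrix. Beyond the existence of the three modules, the only representation theory it quotes is the decomposition (1.5), which is needed to define the symmetric square.

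Several ingredients come from earlier work. The test tensor is that of [BP]. Putting one product on the sum of the three modules is Chevalley's approach to triality [C]. Deducing composition from associativity of the form is familiar from symmetric composition algebras [KMRT, §34]. At $q=1$, Lurie [L] gave explicit signed formulas for invariant tensors of minuscule representations. The factor $(-q)^\ell$ is modeled on the inversion count in the quantum exterior algebra (see [CKM]).

The closest quantum results concern spinors. Identity (2.6) is a form of the $q$-Clifford relation of Ding and Frenkel [DF] (see also [H]), which McNamara and Savage [MS] treat in all orthogonal types. Explicit homomorphisms between tensor products of minuscule modules of type D appear in [BRW]. We use none of these results, and we need no presentation of a quantum Clifford algebra.

The proof of the main result is complete at the end of Section 3. Sections 4 and 5 recover the other identities and the structure theorems of [BP, §§4–6]. The separate topics of [BP, §§7–9] are not treated.

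## §1. Preliminaries on $U_q(\mathrm D_4)$

### Roots and weights

Let $\epsilon_1,\dots,\epsilon_4$ be an orthonormal basis of $\mathbf R^4$. The positive roots of $\mathrm D_4$ form the set $\Phi^+=\{\epsilon_i\pm\epsilon_j\mid i<j\}$, and the simple ones are

$$\alpha_1=\epsilon_1-\epsilon_2,\quad \alpha_2=\epsilon_2-\epsilon_3,\quad \alpha_3=\epsilon_3-\epsilon_4,\quad \alpha_4=\epsilon_3+\epsilon_4 .$$

Let $\Lambda$ be the set of the 24 weights of length 1. It is the union of the Weyl group orbits $\Lambda_1,\Lambda_3,\Lambda_4$ of the fundamental weights $\omega_1,\omega_3,\omega_4$. Here $\Lambda_1=\{\pm\epsilon_i\}$, while $\Lambda_3$ and $\Lambda_4$ consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an odd and an even number of minus signs, respectively. Note that $(\lambda,\beta)\in\{0,\pm1\}$ for all $\lambda\in\Lambda$ and $\beta\in\Phi^+$.

A graph automorphism is a permutation $\phi$ of $\{1,3,4\}$. It acts on $\mathbf R^4$ as the isometry that fixes $\alpha_2$ and sends $\alpha_i$ to $\alpha_{\phi i}$, so it preserves $\Phi^+$ and maps $\Lambda_i$ onto $\Lambda_{\phi i}$. We put $\zeta=(1\,3)$, $\eta=(1\,4)$, $\delta=(3\,4)$ and $\theta=(1\,4\,3)$. Then

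$$\theta=\zeta\eta=\eta\delta=\delta\zeta,\qquad \theta^{-1}=\eta\zeta=\zeta\delta=\delta\eta. \tag{1.1}$$

### Representations

Let $\mathbf K$ be a field whose characteristic is neither 2 nor 3, and let $q^{1/2}\in\mathbf K^\times$ with $q$ not a root of unity. The Hopf algebra $U=U_q(\mathrm D_4)$ has generators $E_\alpha,F_\alpha,K_\alpha^{\pm1}$ for $\alpha$ simple, and

$$\Delta K_\alpha=K_\alpha\otimes K_\alpha,\quad \Delta E_\alpha=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\quad \Delta F_\alpha=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha. \tag{1.2}$$

We write $\Delta a=\sum a_{(1)}\otimes a_{(2)}$ and denote the antipode by $S$. We also admit the classical case $q=q^{1/2}=1$, in which $K_\alpha=1$ and $U$ is the enveloping algebra of split $so_8$.

Let $M$ have basis $\{x_\lambda\mid\lambda\in\Lambda\}$. It is a $U$-module (see [Jn, 5A.1]) under

$$K_\alpha x_\lambda=q^{(\lambda,\alpha)}x_\lambda,\qquad E_\alpha x_\lambda=x_{\lambda+\alpha}\ \text{ if }(\lambda,\alpha)=-1,\qquad F_\alpha x_\lambda=x_{\lambda-\alpha}\ \text{ if }(\lambda,\alpha)=1, \tag{1.3}$$

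where $E_\alpha$ and $F_\alpha$ kill the remaining basis vectors. With $x_0=1$, the same rules describe the trivial module $\mathbf K$.

Let $V_i$ be the submodule spanned by the $x_\lambda$ with $\lambda\in\Lambda_i$. Then $V=V_1$ is the natural module, and $W=V_3\oplus V_4$ is the sum of the spin modules. We write $x_{\pm i}$ for $x_{\pm\epsilon_i}$. A graph automorphism acts on $U$ by permuting the generators and on $M$ by $\phi x_\lambda=x_{\phi\lambda}$. By (1.3),

$$\phi(ax)=\phi(a)\,\phi x\qquad(a\in U,\ x\in M). \tag{1.4}$$

For $q\ne1$ there is the standard decomposition into irreducible modules, labeled by their highest weights (see [Jn, Chap. 5] and [APW]),

$$V\otimes V=L(2\omega_1)\oplus L(\omega_2)\oplus L(0). \tag{1.5}$$

As in [BP], the *quantum symmetric square* is $\mathcal S^2(V)=L(2\omega_1)\oplus L(0)$. For $q=1$ we let $\mathcal S^2(V)$ be the space of symmetric tensors.

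We record two standard facts. Theorem 3.5 needs the second only when $q=1$.

**Lemma 1.6.** *(a) If $f:A\otimes B\to C$ is a $U$-module homomorphism, then $\{w\in A\mid f(w\otimes B)=0\}$ is a submodule of $A$.*

*(b) The vector $x_{\omega_i}\otimes x_{-\omega_j}$ generates $V_i\otimes V_j$.*

**Proof.** Part (a) follows from $aw\otimes y=\sum a_{(1)}\big(w\otimes S(a_{(2)})y\big)$.

The $E_\alpha$ kill $x_{\omega_i}$, and they generate $V_j$ from $x_{-\omega_j}$. Hence the submodule $T$ generated by the vector in (b) contains $x_{\omega_i}\otimes V_j$. Since $x_{\omega_i}$ generates $V_i$, part (a) applied to the quotient map by $T$ gives $T=V_i\otimes V_j$. ∎

## §2. A Product on the 8-dimensional Representations

For $\lambda,\mu\in\Lambda$ set

$$\ell(\lambda,\mu)=\#\{\beta\in\Phi^+\mid(\lambda,\beta)=-1,\ (\mu,\beta)=1\}. \tag{2.1}$$

**Definition 2.2.** *The product and the bilinear form on $M$ are given by*

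$$x_\lambda x_\mu=q^{-3/2}(-q)^{\ell(\lambda,\mu)}x_{\lambda+\mu}\ \ \text{ if }\lambda+\mu\in\Lambda,\qquad (x_\lambda|x_\mu)=\frac{(-q)^{\ell(\lambda,\mu)}}{1+q^6}\ \ \text{ if }\lambda+\mu=0,$$

*and they vanish on all other pairs of basis vectors.*

The form is clearly nondegenerate on each $V_i$. Also $WW\subseteq V$ and $VW+WV\subseteq W$. Graph automorphisms preserve $\ell$, so *they preserve both the product and the form*.

**Proposition 2.3.** *The product $M\otimes M\to M$ and the form $M\otimes M\to\mathbf K$ are $U$-module homomorphisms.*

**Proof.** Up to a constant, each is the map $m$ that sends $x_\lambda\otimes x_\mu$ to $(-q)^{\ell(\lambda,\mu)}x_{\lambda+\mu}$ if $\lambda+\mu\in\Gamma$, and to 0 otherwise. Here $\Gamma$ is $\Lambda$ or $\{0\}$, so it is stable under the Weyl group.

Fix a simple root $\alpha$, with reflection $s$. Evidently $m$ commutes with $K_\alpha$. Since $s$ permutes $\Phi^+\setminus\{\alpha\}$, applying $s$ to both arguments of $\ell$ changes only the contribution of $\alpha$.

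Under $E_\alpha,F_\alpha,K_\alpha$, the space $M$ is a direct sum of *singlets* $\mathbf Kx_\lambda$ with $(\lambda,\alpha)=0$ and *doublets* $\mathbf Kx_\lambda+\mathbf Kx_{s\lambda}$ with $(\lambda,\alpha)=1$. Consider the tensor product of two such pieces, with top weights $\lambda$ and $\mu$.

If both are singlets, then $E_\alpha$ and $F_\alpha$ kill $x_\lambda\otimes x_\mu$ and its image.

If just one is a singlet, the tensor product is a doublet with basis $x_\lambda\otimes x_\mu$, $x_{s\lambda}\otimes x_{s\mu}$, and $\ell(s\lambda,s\mu)=\ell(\lambda,\mu)$. So $m$ either kills both vectors or sends them to the same multiple of $x_{\lambda+\mu}$ and $x_{s(\lambda+\mu)}$, respectively. In either case it commutes with $E_\alpha$ and $F_\alpha$.

If both are doublets, then $m$ kills $x_\lambda\otimes x_\mu$ and $x_{s\lambda}\otimes x_{s\mu}$, whose weights pair with $\alpha$ to $\pm2$. Put $z=m(x_\lambda\otimes x_{s\mu})$. Since $\ell(s\lambda,\mu)=\ell(\lambda,s\mu)+1$, we have $m(x_{s\lambda}\otimes x_\mu)=-qz$. Both $E_\alpha$ and $F_\alpha$ kill $z$, so we must show that $m$ kills their images. These images are spanned by $x_\lambda\otimes x_\mu$, $x_{s\lambda}\otimes x_{s\mu}$ and

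$$E_\alpha(x_{s\lambda}\otimes x_{s\mu})=F_\alpha(x_\lambda\otimes x_\mu)=x_\lambda\otimes x_{s\mu}+q^{-1}x_{s\lambda}\otimes x_\mu .$$

The last vector is sent to $z-z=0$. ∎

**Proposition 2.4.** *For all $x,y,z\in M$ we have $(xy|z)=(x|yz)$.*

**Proof.** On $x_\lambda,x_\mu,x_\nu$ both sides vanish unless $\lambda+\mu+\nu=0$. In that case we need

$$\ell(\lambda,\mu)+\ell(-\nu,\nu)=\ell(\mu,\nu)+\ell(\lambda,-\lambda).$$

For a positive root $\beta$, the triple $\big((\lambda,\beta),(\mu,\beta),(\nu,\beta)\big)$ is $(0,0,0)$ or a permutation of $(-1,0,1)$. The root contributes 1 to each side if $-1$ occurs to the left of $1$, and it contributes 0 to each side otherwise. ∎

**Proposition 2.5.** *Let $\sum_k u_k\otimes v_k\in\mathcal S^2(V)$ and $n=\sum_k(u_k|v_k)$. Then for all $y,z\in W$,*

$$\sum_k u_k(v_kz)=-nz, \tag{2.6}$$

$$\sum_k(yu_k\,|\,v_kz)=-n\,(y|z), \tag{2.7}$$

$$\sum_k(yu_k)v_k=-ny. \tag{2.8}$$

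**Proof.** By Proposition 2.3, the map $u\otimes v\otimes z\mapsto u(vz)+(u|v)z$ is a homomorphism. So by Lemma 1.6(a), the tensors in $V\otimes V$ that satisfy (2.6) for every $z\in W$ form a submodule $N$.

Let $\mu$ be a weight of $W$, with first coordinate $\mu_1$. Then

$$\begin{aligned} x_1x_\mu&=q^{-3/2}x_{\mu+\epsilon_1},& x_{-1}x_\mu&=0&&\text{if }\mu_1=-\tfrac12,\\ x_1x_\mu&=0,& x_{-1}x_\mu&=-q^{3/2}x_{\mu-\epsilon_1}&&\text{if }\mu_1=\tfrac12 .\end{aligned}$$

Indeed, no positive root is negative on $\epsilon_1$. In the second line, $\ell(-\epsilon_1,\mu)$ counts exactly one of $\epsilon_1\pm\epsilon_j$ for each $j=2,3,4$. Consequently

$$x_1(x_1z)=0,\qquad x_1(x_{-1}z)+x_{-1}(x_1z)=-z\qquad(z\in W).$$

Moreover $(x_1|x_1)=0$, and $(x_1|x_{-1})+(x_{-1}|x_1)=1$ because the two values of $\ell$ are 0 and 6. Thus $N$ contains $x_1\otimes x_1$ and $t=x_1\otimes x_{-1}+x_{-1}\otimes x_1$.

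If $q\neq1$, then $N$ is a sum of some of the three nonisomorphic summands in (1.5). It contains $L(2\omega_1)$ because it contains $x_1\otimes x_1$. It contains $L(0)$ because the form is a homomorphism to the trivial module and is nonzero on $t$. If $q=1$, then the flip of $V\otimes V$ is a homomorphism, so $t$ generates the symmetric tensors by Lemma 1.6(b). This proves (2.6).

Finally, Proposition 2.4 gives $((yu)v|z)=(yu|vz)=(y|u(vz))$. Hence (2.6) implies (2.7). It also implies (2.8), since the form is nondegenerate on $W$. ∎

## §3. Triality and Composition for Quantum Octonions

### The algebra $\mathbb O_q$

**Definition 3.1.** *The quantum octonion algebra $\mathbb O_q$ is the space $V$ with the form $(\,|\,)$ and the product*

$$x\cdot y=(\zeta x)(\eta y).$$

*Its conjugation is the isometry $\jmath=-\delta$ of $V$.*

Thus $\jmath x_{\pm4}=-x_{\mp4}$, and $\jmath$ negates the other basis vectors. The composition law involves the conjugate product, which by (1.1) is

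$$x\cdot'y:=\jmath(\jmath x\cdot\jmath y)=-(\eta x)(\zeta y). \tag{3.2}$$

To see that this is the algebra of [BP], we write out its table. Denote a spin weight by its string of signs. Since $\zeta$ and $\eta$ are the reflections along $\alpha_1-\alpha_3$ and $\alpha_1-\alpha_4$, we have

$$\begin{array}{c|cccc} i&1&2&3&4\\ \hline \zeta\epsilon_i&{+}{+}{+}{-}&{+}{+}{-}{+}&{+}{-}{+}{+}&{-}{+}{+}{+}\\ \eta\epsilon_i&{+}{+}{+}{+}&{+}{+}{-}{-}&{+}{-}{+}{-}&{+}{-}{-}{+}\end{array}$$

Two spin weights $\lambda,\mu$ have sum $\pm\epsilon_k$ exactly when their strings agree in position $k$ only. Then $\ell(\lambda,\mu)$ counts the pairs $i<j$, both different from $k$, with $\lambda_i<0$. So it equals $0,1,2,3$ according as the string of $\lambda$, with position $k$ deleted, begins with ${+}{+}$, ${+}{-}$, ${-}{+}$, ${-}{-}$. In particular $\ell(\lambda,\mu)+\ell(\mu,\lambda)=3$. With $c_r=q^{-3/2}(-q)^r$, we read off the following.

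*Table 3.3*

| $\cdot$ | $x_1$ | $x_2$ | $x_3$ | $x_{-4}$ | $x_4$ | $x_{-3}$ | $x_{-2}$ | $x_{-1}$ |
|---|---|---|---|---|---|---|---|---|
| $x_1$ | 0 | 0 | 0 | 0 | $c_0x_1$ | $c_0x_2$ | $c_0x_3$ | $c_0x_{-4}$ |
| $x_2$ | 0 | 0 | $c_1x_1$ | $c_1x_2$ | 0 | 0 | $c_0x_4$ | $c_0x_{-3}$ |
| $x_3$ | 0 | $c_2x_1$ | 0 | $c_1x_3$ | 0 | $c_1x_4$ | 0 | $c_0x_{-2}$ |
| $x_4$ | 0 | $c_2x_2$ | $c_2x_3$ | 0 | $c_2x_4$ | 0 | 0 | $c_0x_{-1}$ |
| $x_{-4}$ | $c_3x_1$ | 0 | 0 | $c_1x_{-4}$ | 0 | $c_1x_{-3}$ | $c_1x_{-2}$ | 0 |
| $x_{-3}$ | $c_3x_2$ | 0 | $c_2x_{-4}$ | 0 | $c_2x_{-3}$ | 0 | $c_1x_{-1}$ | 0 |
| $x_{-2}$ | $c_3x_3$ | $c_3x_{-4}$ | 0 | 0 | $c_2x_{-2}$ | $c_2x_{-1}$ | 0 | 0 |
| $x_{-1}$ | $c_3x_4$ | $c_3x_{-3}$ | $c_3x_{-2}$ | $c_3x_{-1}$ | 0 | 0 | 0 | 0 |

There are $i-1$ positive roots that are negative on $\epsilon_i$ and $7-i$ that are positive on it. Hence

$$(x_i|x_{-i})=\frac{(-q)^{i-1}}{1+q^6},\qquad (x_{-i}|x_i)=\frac{(-q)^{7-i}}{1+q^6}\qquad(1\le i\le4). \tag{3.4}$$

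These are the product of [BP, Table 3.9] and the form of [BP, Prop. 2.20].

### The main result

**Theorem 3.5.** *(a) ($q$-Principle of Local Triality.) For all $a\in U$ and $x,y\in\mathbb O_q$,*

$$a(x\cdot y)=\sum\big(\zeta(a_{(1)})x\big)\cdot\big(\eta(a_{(2)})y\big).$$

*(b) ($q$-Composition.) The form on $\mathbb O_q$ is nondegenerate and $U$-invariant. For all $\sum_k u_k\otimes v_k\in\mathcal S^2(V)$ and $y,z\in\mathbb O_q$,*

$$\sum_k(y\cdot'u_k\,|\,v_k\cdot z)=\sum_k(u_k|v_k)\,(y|z)=\sum_k(y\cdot u_k\,|\,v_k\cdot'z).$$

*(c) For $q=1$, the algebra $\mathbb O_q$ is the split octonion algebra, and (b) yields*

$$(x\cdot y\,|\,x\cdot z)=(x|x)(y|z)=(y\cdot x\,|\,z\cdot x).$$

**Proof.** (a) By Proposition 2.3, $a(x\cdot y)=\sum(a_{(1)}\zeta x)(a_{(2)}\eta y)$. By (1.4), the two factors are $\zeta\big(\zeta(a_{(1)})x\big)$ and $\eta\big(\eta(a_{(2)})y\big)$.

(b) Nondegeneracy and invariance were shown in Section 2. Use (3.2), and then apply $\zeta$ in the first line and $\eta$ in the second:

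$$\begin{aligned}(y\cdot'u\,|\,v\cdot z)&=-\big((\eta y)(\zeta u)\,\big|\,(\zeta v)(\eta z)\big)=-\big((\theta y)u\,\big|\,v(\theta z)\big),\\ (y\cdot u\,|\,v\cdot'z)&=-\big((\zeta y)(\eta u)\,\big|\,(\eta v)(\zeta z)\big)=-\big((\theta^{-1}y)u\,\big|\,v(\theta^{-1}z)\big).\end{aligned}$$

The maps $\theta^{\pm1}$ carry $V$ isometrically into $W$, so both identities are instances of (2.7).

(c) Let $q=1$. The relation $\ell(\lambda,\mu)+\ell(\mu,\lambda)=3$ shows that $V_3$ and $V_4$ anticommute, so $y\cdot'x=x\cdot y$. The displayed identities are now (b) for the tensor $x\otimes x$.

The form is symmetric by (3.4), and $x_1$ is isotropic. The rows and columns of $x_{\pm4}$ in Table 3.3 show that $x_4-x_{-4}$ is a unit element. An 8-dimensional unital algebra with a nondegenerate, isotropic, multiplicative quadratic form is the split octonion algebra [SV, §§1.6, 1.8]. ∎

**Remark.** In [BP], part (b) is phrased with the modules $V_\zeta$ and $V_\eta$, where $V_\phi$ is the space $V$ with $a$ acting as $\phi(a)$. Since $\phi$ is a Hopf algebra automorphism, $V_\phi\otimes V_\phi$ and $V\otimes V$ have the same submodules and the same symmetric square. The statements are therefore identical. By (1.4), $\zeta:V_\zeta\to V_3$ and $\eta:V_\eta\to V_4$ are module isomorphisms.

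## §4. Further Properties of Quantum Octonions

### Conjugation identities

Let $\rho=3\epsilon_1+2\epsilon_2+\epsilon_3$, and let $K_{2\rho}$ act by $K_{2\rho}x_\lambda=q^{(2\rho,\lambda)}x_\lambda$. The next result contains [BP, Props. 4.1, 4.4, 4.7, 4.10].

**Proposition 4.1.** *For $\sum_k u_k\otimes v_k\in\mathcal S^2(V)$ and $x,y,z\in\mathbb O_q$,*

$$\sum_k\jmath u_k\cdot(v_k\cdot y)=\sum_k(u_k|v_k)\,y=\sum_k(y\cdot u_k)\cdot\jmath v_k, \tag{4.2}$$

$$(x\cdot y\,|\,z)=(\jmath x\,|\,y\cdot\jmath z)=(\jmath y\,|\,\jmath z\cdot K_{2\rho}^{-1}x). \tag{4.3}$$

**Proof.** By (1.1),

$$\jmath u\cdot(v\cdot y)=-\theta^{-1}\big(u(v(\theta y))\big),\qquad (y\cdot u)\cdot\jmath v=-\theta\big(((\theta^{-1}y)u)v\big).$$

So (4.2) follows from (2.6) and (2.8).

Proposition 2.4 gives $(x\cdot y|z)=(\zeta x\,|\,(\eta y)z)$. Applying $\theta$ turns this into $(\delta x\,|\,(\zeta y)(\eta\delta z))=(\jmath x\,|\,y\cdot\jmath z)$. Next, (3.4) shows that $(v|w)=(w|K_{2\rho}^{-1}v)$ on $V$, so the last expression equals $(y\cdot\jmath z\,|\,K_{2\rho}^{-1}\jmath x)$. Now apply the first equality of (4.3) again, noting that $\jmath$ commutes with $K_{2\rho}$. ∎

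The quantum para-Hurwitz product is $x*y=\jmath x\cdot\jmath y$. The map $\jmath$ is an involutive isometry and $\jmath\otimes\jmath$ preserves $\mathcal S^2(V)$. Hence rewriting (4.3), Theorem 3.5(b) and (4.2) in terms of $*$ gives [BP, Props. 5.1, 5.2 and 5.3], respectively.

### Yang–Baxter operators

The R-matrix of $U$ gives isomorphisms $\check R_{A,B}:A\otimes B\to B\otimes A$ for finite-dimensional modules of type 1 [Jn, Chap. 7]. They are natural in $A$ and $B$, and they satisfy

$$\check R_{A\otimes B,C}=(\check R_{A,C}\otimes1)(1\otimes\check R_{B,C}),\qquad \check R_{A,B\otimes C}=(1\otimes\check R_{A,C})(\check R_{A,B}\otimes1).$$

If $v,w$ have weights $\lambda,\mu$ and every $E_\alpha$ kills $v$, then $\check R(v\otimes w)=q^{-(\lambda,\mu)}w\otimes v$. When $q=1$, or when one of the modules is $\mathbf K$, the map $\check R$ is the flip.

Write $p$ for the product of $M$ and $b$ for its form, and set $\mathcal S^2(V_4)=(\eta\otimes\eta)\mathcal S^2(V)$. By the remark after Theorem 3.5, $p:V_3\otimes V_4\to V$ corresponds to the product of $\mathbb O_q$. Part (a) below is [BP, Prop. 4.18]. Part (b) gives the ratio of the maps [BP, (3.3) and (3.2)], which was evaluated there only at $q=1$.

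**Proposition 4.4.** *(a) On $V_3\otimes V_4\otimes V$ and on $V\otimes V_3\otimes V_4$, respectively,*

$$\check R(p\otimes1)=(1\otimes p)(\check R\otimes1)(1\otimes\check R),\qquad \check R(1\otimes p)=(p\otimes1)(1\otimes\check R)(\check R\otimes1).$$

*(b) On $V_3\otimes V_3\otimes\mathcal S^2(V_4)$,*

$$b\,(p\otimes p)(1\otimes\check R\otimes1)=q^{-7/2}\,b\otimes b.$$

**Proof.** Part (a) is the naturality of $\check R$ with respect to $p$.

On $x_{\omega_3}\otimes x_{-\omega_4}$ the map $\check R$ is $q^{1/2}$ times the flip, and the flip changes $\ell$ from 0 to 3. By Lemma 1.6(b), $p\check R=-q^{7/2}p$ on all of $V_3\otimes V_4$. Therefore, on $V_3\otimes\mathcal S^2(V_4)$,

$$\begin{aligned}p(1\otimes p)(\check R\otimes1)&=-q^{-7/2}\,p(1\otimes p)\,\check R_{V_3,\mathcal S^2(V_4)}\\&=q^{-7/2}(b\otimes1)\,\check R_{V_3,\mathcal S^2(V_4)}=q^{-7/2}(1\otimes b).\end{aligned}$$

The second equality is (2.6) transported by $\eta$, and the third is naturality. Pairing on the left with an element of $V_3$ and using Proposition 2.4 gives (b). ∎

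## §5. Derivations and Simplicity of Quantum Octonions

Assume now that $q$ is not a root of unity. Following [BP], consider the orthogonal idempotents $e_1=c_2^{-1}x_4$ and $e_2=c_1^{-1}x_{-4}$, and put $e=e_1+e_2$. By Table 3.3, left multiplication $L_e$ scales $x_{\pm1}$ by $q^{\pm2}$ and fixes the other six basis vectors. Right multiplication by $e$ is $L_e^{-1}$. This one operator gives short proofs of [BP, Thms. 6.4 and 6.5].

**Theorem 5.1.** *The algebra $\mathbb O_q$ is simple. Its derivations form a 2-dimensional space: they are the maps $x_{\pm i}\mapsto\pm d_ix_{\pm i}$ with $d_4=0$ and $d_1=d_2+d_3$.*

**Proof.** Let $y\ne0$ lie in an ideal $I$. Each row and each column of Table 3.3 contains exactly one nonzero multiple of $x_1$ or $x_{-1}$. So some $x_i\cdot y$ has a nonzero component along $x_1$ or $x_{-1}$, and that basis vector lies in $I$ because $I$ is stable under $L_e$. Then $I$ contains $x_1\cdot x_{-1}$ and $x_{-1}\cdot x_1$, hence $e$, hence $e\cdot V=V$.

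Let $d$ be a derivation. From $e\cdot e=e$ we get $de=(L_e+L_e^{-1})de$. Neither 2 nor $q^2+q^{-2}$ equals 1, so $de=0$ and $d$ commutes with $L_e$. Thus $x_1$ and $x_{-1}$ are eigenvectors of $d$. So are their two products, which are multiples of $e_1$ and $e_2$. As these are idempotents, $de_1=de_2=0$.

It follows that $d$ preserves $\mathbf Kx_2+\mathbf Kx_3$ and $\mathbf Kx_{-2}+\mathbf Kx_{-3}$, which are joint eigenspaces of left and right multiplication by $e_1$. Apply $d$ to $x_j\cdot x_j=0$ for $j=\pm2,\pm3$. Since $c_1+c_2\ne0$, this shows that $d$ is diagonal. The products $x_i\cdot x_{-i}$ for $i=1,2,3$ and $x_2\cdot x_3$ now force the stated form.

Conversely, $\zeta$ and $\eta$ fix both $h=\epsilon_1+\epsilon_2$ and $h=\epsilon_1+\epsilon_3$. For either choice, $x_\lambda\mapsto(h,\lambda)x_\lambda$ is a derivation by Definition 3.1. These two maps span the stated space. ∎
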